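\documentclass[reqno,10pt]{amsart}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\Gamma}
\newcommand{\nG}{\nabla_\G}
\newcommand{\nM}{\nabla_M}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sym}{sym}
\newcommand{\dG}{\dv_\G}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\pmax}{\overline{p}}
\newcommand{\pmin}{\underline{p}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bA}{\mathbf{A}}
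\newcommand{\bB}{\mathbf{B}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[Exact regularity for vector-valued problems on hypersurfaces]{$L^p$-based Sobolev theory on closed hypersurfaces: The exact regularity for vector-valued problems}
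\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35B65, 35Q35, 46E35, 53A07, 58J05, 76D07}
\keywords{Tangent Stokes equations, Bochner Laplacian, Sobolev multipliers, parallel vector fields, Poincar\'e inequality}

\begin{abstract}
Benavides, Nochetto and Shakipov proved that the Bochner--Laplace and tangent Stokes problems on a closed hypersurface $\G\subset\R^{d+1}$ are well-posed in $W^{1,p}$ if $\G$ is of class $C^2$, and have $W^{k,p}$-regularity ($k\ge2$) if $\G$ is of class $C^{k,1}$. They asked whether $C^2$ can be lowered to $C^{1,1}$. We answer this question affirmatively and find the exact condition for all $d\ge2$, $k\ge1$ and $1<p<\infty$. On a $C^1$ hypersurface with curvature in $L^{\min\{p,p^*\}}$, their conclusions hold if and only if the unit normal is a pointwise multiplier of $W^{k,p}(\G)$ and $W^{1,p^*}(\G)$. No smallness is required, and examples show that neither standing hypothesis can be removed. A key step is that a closed Lipschitz hypersurface with square integrable curvature has no nonzero parallel vector field. We also obtain strong solutions on $C^{1,1}$ hypersurfaces, and apply the theory to the Navier--Stokes equations and the surface diffusion operator.
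\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $\G\subset\R^{d+1}$, $d\ge2$, be a compact connected hypersurface without boundary. We always assume that $\G$ is \emph{Lipschitz}, that is, locally the graph of a Lipschitz function after a rigid motion. Let $\bnu$ be the outward unit normal and $\bP:=\bI-\bnu\otimes\bnu$. We study the problems
\begin{align}
&\text{Vector-Laplace} & -\Delta_B\bu&=\bff, \tag{\textbf{VL}}\label{VL}\\
&\text{Tangent Stokes} & -\Delta_B\bu+\nG\pi&=\bff,\qquad \dG\bu=g, \tag{\textbf{S}}\label{S}
\end{align}
for a tangential field $\bu$ and a pressure $\pi$ of mean zero. Here $\Delta_B:=\bP\dG\nG$ is the Bochner Laplacian.

Benavides, Nochetto and Shakipov \cite{BNSv} developed an $L^p$-based theory for these problems on hypersurfaces of class $C^2$ or better. Our purpose is to determine exactly how regular $\G$ must be for that theory to hold.

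\subsubsection*{Preliminary notations}
Throughout, $1<p<\infty$ and
\[
p^*:=\tfrac{p}{p-1},\qquad \pmin:=\min\{p,p^*\},\qquad \pmax:=\max\{p,p^*\}.
\]
The space $W^{1,p}(\G)$ and the tangential gradient $\nM$ are defined through Lipschitz charts. For a vector field, $\nM\bv$ is the matrix with rows $\nM v_i$, the covariant gradient is $\nG\bv:=\bP\nM\bv$, and $\dG\bv:=\tr\nG\bv$. On scalars $\nG=\nM$, and on matrices $\dG$ acts by rows. We put $W^{0,p}:=L^p$, $H^k:=W^{k,2}$ and, for $k\ge2$,
\[
W^{k,p}(\G):=\{\phi\in W^{1,p}(\G):\ \nM\phi\in W^{k-1,p}(\G)^{d+1}\},\qquad
\|\phi\|_{k,p;\G}:=\sum_{j=0}^k\|\nM^j\phi\|_{L^p(\G)}.
\]
These Banach spaces make sense for every Lipschitz $\G$. They are the spaces of \cite{BNSv} when $\G$ is of class $C^{k-1,1}$. The subscript $\#$ indicates mean zero, and $\bW^{k,p}_t(\G)$ consists of the fields in $W^{k,p}(\G)^{d+1}$ with $\bv\cdot\bnu=0$ a.e. If $\bnu\in W^{1,1}(\G)$, then $\bB:=\nM\bnu$ is the Weingarten map. We say that $\G$ is of class $W^{k,q}$ if it is covered by graphs of Lipschitz functions in $W^{k,q}_\loc$.

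\subsection{Background}
The weak form of \eqref{VL} asks for $\bu\in\bW^{1,p}_t(\G)$ with
\begin{equation}\label{weakVL}
\int_\G\nG\bu:\nG\bv=\langle\bff,\bv\rangle,\qquad\forall\,\bv\in\bW^{1,p^*}_t(\G).
\end{equation}
That of \eqref{S} asks for $(\bu,\pi)\in\bW^{1,p}_t(\G)\times L^p_\#(\G)$ with
\begin{equation}\label{weakS}
\begin{aligned}
\int_\G\nG\bu:\nG\bv-\int_\G\pi\dG\bv&=\langle\bff,\bv\rangle,&&\forall\,\bv\in\bW^{1,p^*}_t(\G),\\
\int_\G\varphi\dG\bu&=\int_\G\varphi\,g,&&\forall\,\varphi\in L^{p^*}_\#(\G).
\end{aligned}
\end{equation}
It is convenient to have a name for the conclusions of the main theorems of \cite{BNSv}.

\begin{definition}[$(k,p)$-regularity]\label{def:regular}
Let $k\ge1$ be an integer. Problem \eqref{S} is \emph{$(k,p)$-regular} if the following hold.
\begin{enumerate}
\item For all $(\bff,g)\in(\bW^{1,p^*}_t(\G))'\times L^p_\#(\G)$, problem \eqref{weakS} has exactly one solution, and
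\[
\|\bu\|_{1,p;\G}+\|\pi\|_{0,p;\G}\le C\big(\|\bff\|_{(\bW^{1,p^*}_t(\G))'}+\|g\|_{0,p;\G}\big).
\]
\item If $0\le m\le k-2$ and $(\bff,g)\in\bW^{m,p}_t(\G)\times W^{m+1,p}_\#(\G)$, then $(\bu,\pi)\in\bW^{m+2,p}_t(\G)\times W^{m+1,p}_\#(\G)$ and
\[
\|\bu\|_{m+2,p;\G}+\|\pi\|_{m+1,p;\G}\le C\big(\|\bff\|_{m,p;\G}+\|g\|_{m+1,p;\G}\big).
\]
\end{enumerate}
For \eqref{VL} we use \eqref{weakVL} and omit $\pi$ and $g$.
\end{definition}
Thus $(1,p)$-regularity is well-posedness. By the closed graph theorem, both estimates follow from the qualitative statements.

Theorems 1.1 and 1.2 of \cite{BNSv} say that both problems are $(1,p)$-regular if $\G$ is of class $C^2$, and $(k,p)$-regular if $k\ge2$ and $\G$ is of class $C^{k,1}$. They extend $L^2$-based results for surfaces in $\R^3$ from \cite{HLL,JOR,ORZ}. The class $C^2$ enters through the injectivity of $\nG$, and the case of $C^{1,1}$ is left open after \cite[Lemma 3.2]{BNSv}, even for $p=2$. The subsequent papers \cite{NS,OS} also work with $C^2$ or smoother hypersurfaces. By contrast, the scalar $W^{1,p}$ theory needs only $C^1$, and only Lipschitz regularity if $p=2$ \cite{BNSs}.

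The idea of measuring geometric regularity by Sobolev multipliers is due to Maz'ya and Shaposhnikova \cite[Chapter 14]{MS}, who studied both sufficiency and necessity for boundary value problems in Euclidean domains. For the Stokes system in such domains see \cite{BG,BS}. In those results the sufficient condition generally involves a small multiplier norm. On a smooth manifold with rough coefficients, elliptic operators with Sobolev coefficients are treated by rescaling in \cite{HMT}, and a multiplier condition on the metric is used for the Dirac equation in \cite{LeF}. Rough domains in manifolds are considered in \cite{DM}.

\subsection{Statements of the main results}
\begin{definition}[the class $\cM^{k,p}$]
We write $\G\in\cM^{k,p}$ if multiplication by each component of $\bnu$ maps $W^{j,p}(\G)$ into itself for $1\le j\le k$.
\end{definition}
In particular, $\G\in\cM^{1,p}$ means that $\bnu\in W^{1,p}(\G)$ and
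\begin{equation}\label{trace}
\|\phi\bB\|_{0,p;\G}\le C\|\phi\|_{1,p;\G},\qquad\forall\,\phi\in W^{1,p}(\G).
\end{equation}

\begin{thm}[Bochner--Laplace and tangent Stokes]\label{thm:main}
Let $\G$ be of class $C^1$, $1<p<\infty$ and $k\ge1$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\G\in\cM^{k,p}\cap\cM^{1,p^*}$.
\item[(ii)] $\bnu\in W^{1,\pmin}(\G)$ and \eqref{VL} is $(k,p)$-regular.
\item[(iii)] $\bnu\in W^{1,\pmin}(\G)$ and \eqref{S} is $(k,p)$-regular.
\end{enumerate}
\end{thm}

The equivalence becomes false if the condition on $\bnu$ is deleted from (ii) and (iii), or if $C^1$ is replaced by Lipschitz; see Examples \ref{ex:wall} and \ref{ex:cone}. Multipliers have a description by capacities \cite[Chapter 2]{MS}, which we shall not need. In terms of Sobolev classes, condition (i) reads as follows.

\begin{corollary}[Sobolev classes]\label{cor:sobolev}
Let $\G$ be of class $C^1$.
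\begin{enumerate}
\item[(a)] Condition \textup{(i)} holds if $\G$ is of class $C^{k,1}$. In particular, on a $C^{1,1}$ hypersurface both problems are well-posed for all $1<p<\infty$.
\item[(b)] Let $k=1$. If $\pmax>d$, then \textup{(i)} holds if and only if $\G$ is of class $W^{2,\pmax}$. If $\pmax<d$, then the class $W^{2,q}$ guarantees well-posedness exactly when $q\ge d$. If $\pmax=d$, it does so exactly when $q>d$.
\item[(c)] Let $k\ge2$ and $kp>d$. Then $\G\in\cM^{k,p}$ if and only if $\G$ is of class $W^{k+1,p}$. If $p\ge2$, this is also equivalent to \textup{(i)}.
\end{enumerate}
\end{corollary}

For example, let $\G\subset\R^3$ be a $C^1$ surface with $\bnu\in H^1(\G)$, and let $k\ge2$. Then \eqref{S} is $(k,2)$-regular if and only if $\G$ is of class $H^{k+1}$.

The proof of Theorem \ref{thm:main} exploits the fact that the metric $\bI+\nabla h\otimes\nabla h$ of a graph is quadratic in the slope. If the slope is uniformly small and is a multiplier, of any norm, then the metric is close to $\bI$ in the multiplier norm. This gives local regularity. For the converse, we write the vertical component of a tangential field as the fixed point of a contraction built from the solution operator. Uniqueness comes from the next theorem, which does not require a continuous normal.

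\begin{thm}[Lipschitz hypersurfaces]\label{thm:lip}
Let $\G$ be Lipschitz with $\bnu\in H^1(\G)$, and let $1<p<\infty$.
\begin{enumerate}
\item[(a)] If $\bv\in\bW^{1,p}_t(\G)$ and $\nG\bv=0$, then $\bv=0$.
\item[(b)] If $\G\in\cM^{1,p}$, then $\|\bv\|_{1,p;\G}\le C\|\nG\bv\|_{0,p;\G}$ for all $\bv\in\bW^{1,p}_t(\G)$.
\item[(c)] If $\G\in\cM^{1,2}$, then \eqref{VL} and \eqref{S} are $(1,2)$-regular.
\end{enumerate}
\end{thm}

By Theorem \ref{thm:main}, the conclusion $\bu\in\bW^{m+2,p}_t(\G)$ requires $m+3$ weak derivatives of $\G$. The pressure and the covariant gradient of $\bu$ reach their full regularity with one derivative less.

\begin{thm}[covariant regularity]\label{thm:cov}
Let $\G$ be of class $C^{m+1,1}$, $m\ge0$, and let $(\bff,g)\in\bW^{m,p}_t(\G)\times W^{m+1,p}_\#(\G)$. Then the solution of \eqref{weakS} has $\bu$, $\nG\bu$ and $\pi$ in $W^{m+1,p}(\G)$, satisfies \eqref{S} a.e., and
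\[
\|\bu\|_{m+1,p;\G}+\|\nG\bu\|_{m+1,p;\G}+\|\pi\|_{m+1,p;\G}\le C\big(\|\bff\|_{m,p;\G}+\|g\|_{m+1,p;\G}\big).
\]
The same holds for \eqref{VL}, without $\pi$ and $g$.
\end{thm}

\subsubsection*{Summary of the main contributions}
To our knowledge, the following results are new:
\begin{itemize}
\item well-posedness below the class $C^2$, which includes the open case $C^{1,1}$;
\item a necessary and sufficient condition on $\G$ at every level $(k,p)$;
\item the injectivity of $\nG$ for Lipschitz $\G$ with $\bnu\in H^1(\G)$, in every dimension;
\item strong solutions on $C^{1,1}$, rather than $C^{2,1}$, hypersurfaces.
\end{itemize}
If $d=2$, condition (i) forces $\bnu$ to be continuous unless $(k,p)=(1,2)$. Hence it is sufficient on all Lipschitz surfaces. We do not decide whether it is sufficient for $d\ge3$ and $(k,p)\ne(1,2)$ when $\bnu$ is discontinuous.

Section \ref{sec:prelim} collects facts about multipliers and graphs. Theorem \ref{thm:lip} is proved in Section \ref{sec:grad}, and the other statements above in Section \ref{sec:stokes}. Sections \ref{sec:ns} and \ref{sec:other} treat the Navier--Stokes equations and the surface diffusion operator.

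\section{Preliminaries}\label{sec:prelim}
We write $Q_r$ for the ball of radius $r$ centered at $0\in\R^d$, and we fix $\chi\in C_c^\infty(Q_3)$ with $\chi=1$ on $Q_2$.

\subsection{Sobolev multipliers}
Let $H^{\sigma,p}$ be the Bessel potential space on $\R^d$, with norm $\|\cdot\|_{\sigma,p}$. We use these standard facts \cite[Chapter 6]{BL}: the spaces form a complex interpolation scale, $H^{\sigma,p}=W^{\sigma,p}$ for integer $\sigma$, and for $\sigma\ge0$
\begin{equation}\label{bessel}
\|\phi\|_{\sigma,p}\simeq\|\phi\|_{0,p}+\|(-\Delta)^{\sigma/2}\phi\|_{0,p},\qquad
\|\phi\|_{\sigma+1,p}\simeq\|\phi\|_{0,p}+\|\nabla\phi\|_{\sigma,p}.
\end{equation}
For $\sigma\ge0$, let $M^{\sigma,p}$ be the set of $b\in L^\infty(\R^d)$ such that $\phi\mapsto b\phi$ is bounded on $H^{\sigma,p}$. It is a Banach algebra under the maximum of the operator norm and $\|b\|_\infty$. We write $b\in M^{\sigma,p}_\loc(U)$ if $\eta b\in M^{\sigma,p}$ for all $\eta\in C_c^\infty(U)$. For bounded $b$, the closed graph theorem shows that this just means that $b$ preserves $H^{\sigma,p}_\loc(U)$. Interpolation gives
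\begin{gather}
\|b\|_{M^{\tau,p}}\le C\|b\|_\infty^{1-\tau/\sigma}\|b\|_{M^{\sigma,p}}^{\tau/\sigma},\qquad 0\le\tau<\sigma,\label{interp}\\
M^{1,p}\cap M^{1,p^*}\subset M^{1,q},\qquad \pmin\le q\le\pmax.\label{interpq}
\end{gather}
The next lemma belongs to the standard theory \cite{MS}; we include its short proof.

\begin{lemma}[calculus of multipliers]\label{lem:mult}
Let $k\ge1$ be an integer and $b,c\in M^{k,p}$.
\begin{enumerate}
\item[(a)] For $\phi\in W^{k,p}$ the product rule holds for $b\phi$, and $\|\phi\nabla b\|_{k-1,p}\le C\|b\|_{M^{k,p}}\|\phi\|_{k,p}$.
\item[(b)] $\|bc\|_{M^{k,p}}\le C\big(\|b\|_{M^{k-1,p}}\|c\|_{M^{k,p}}+\|b\|_{M^{k,p}}\|c\|_{M^{k-1,p}}\big)$.
\item[(c)] If $b_1,\dots,b_n\in M^{k,p}_\loc(U)$ and $F\in C^\infty(\R^n)$, then $F(b_1,\dots,b_n)\in M^{k,p}_\loc(U)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Elements of $M^{k,p}$ belong to $W^{k,p}_\loc$, and by density it suffices to consider $\phi\in C_c^\infty$. Part (a) follows from \eqref{interp} and $\phi\nabla b=\nabla(b\phi)-b\nabla\phi$. Part (b) follows from (a) and $\nabla(bc\phi)=b\nabla(c\phi)+c\,(\phi\nabla b)$. Part (c) is clear for $k=0$. It follows by induction from (a) and $\nabla(F\phi)=F\nabla\phi+\sum_i(\partial_iF)\,\phi\nabla b_i$, where $F$ and $\partial_iF$ are evaluated at $(b_1,\dots,b_n)$.
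\end{proof}

Let $(\delta_r\phi)(y):=\phi(ry)$.

\begin{lemma}[dilations]\label{lem:dil}
\leavevmode
\begin{enumerate}
\item[(a)] Let $\sigma\ge0$ and let $\cT$ be a linear operator bounded on $L^p(\R^d)$ and on $H^{\sigma,p}$. Then $\cT_r:=\delta_r\cT\delta_r^{-1}$ is bounded on $H^{\sigma,p}$, uniformly for $0<r\le1$.
\item[(b)] Let $\sigma>0$. Let $\ba$ be a vector field that is continuous and in $M^{\sigma,p}_\loc$ near $0$, with $\ba(0)=0$. Put $\ba_r:=\chi\,\delta_r\ba$. As $r\to0$, we have $\ba_r\to0$ in $M^{\tau,p}$ for every $0\le\tau<\sigma$. If $\sigma$ is an integer, then also $\ba_r\otimes\ba_r\to0$ in $M^{\sigma,p}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{bessel}, $r^{d/p}\|\delta_r\phi\|_{\sigma,p}\simeq\|\phi\|_{0,p}+r^\sigma\|\phi\|_{\sigma,p}$ uniformly for $r\le1$. This gives (a). Apply (a) to multiplication by $\eta\ba$, where $\eta$ is a cutoff equal to $1$ near $0$. It follows that $\ba_r$ is bounded in $M^{\sigma,p}$ for small $r$. Since $\|\ba_r\|_\infty\to0$, part (b) follows from \eqref{interp} and Lemma \ref{lem:mult}(b).
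\end{proof}

\subsection{Graph charts and Sobolev spaces on \texorpdfstring{$\G$}{Gamma}}
A \emph{chart} is a parametrization $X(y)=(y,h(y))$ of an open subset of $\G$, in suitable orthonormal coordinates, with $h$ Lipschitz on a ball $U\subset\R^d$. We identify $\phi$ with $\phi\circ X$ and put
\[
\ba:=\nabla h,\qquad \bG:=\bI+\ba\otimes\ba,\qquad \rho:=\sqrt{\det\bG}=\sqrt{1+|\ba|^2}.
\]
Then $\bnu=\pm(-\ba,1)/\rho$, the surface measure is $\rho\,\dd y$, and
\begin{equation}\label{scalargrad}
\nM\phi=\nabla X\,\bG^{-1}\nabla\phi,\qquad\nabla\phi=\nabla X^T\nM\phi.
\end{equation}
If $\G$ is of class $C^1$, every $x_0\in\G$ has a \emph{tangent chart}, in which $x_0=X(0)=0$ and $\ba(0)=0$.

\begin{lemma}[local description of $\cM^{k,p}$]\label{lem:charts}
Let $k\ge1$.
\begin{enumerate}
\item[(a)] If $\ba\in M^{k-1,p}_\loc(U)$, then $W^{k,p}_\loc(X(U))=W^{k,p}_\loc(U)$, where the first space is defined recursively by means of $\nM$.
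\item[(b)] If $\G\in\cM^{k,p}$, then $\ba\in M^{k,p}_\loc$ in every chart. Conversely, if $\ba\in M^{k,p}_\loc$ in a family of charts covering $\G$, then $\G\in\cM^{k,p}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The matrices in \eqref{scalargrad} are smooth functions of $\ba$. So (a) follows by induction from Lemma \ref{lem:mult}(c) and \eqref{interp}. Since $\bnu$ is a smooth function of $\ba$, the converse statement in (b) follows as well.

Let $\G\in\cM^{k,p}$. By induction we may assume $\ba\in M^{k-1,p}_\loc(U)$. By (a), each $\phi\in W^{k,p}(U)$ with compact support extends by zero to an element of $W^{k,p}(\G)$, and then $\bnu\phi\in W^{k,p}(U)$. Thus $\bnu\in M^{k,p}_\loc(U)$. Finally $a_i=-\nu_i/\nu_{d+1}$, with $|\nu_{d+1}|$ bounded below, so Lemma \ref{lem:mult}(c) applies.
\end{proof}

In a chart, a tangential field has the form $\bv=\nabla X\,\bw=(\bw,s)$ with $s=\ba\cdot\bw$. Since $\bP=\nabla X\,\bG^{-1}\nabla X^T$, every $\bv\in\bW^{1,p}_t(\G)$ satisfies
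\begin{equation}\label{cov}
\nG\bv=\nabla X\,\bG^{-1}\bE\,\bG^{-1}\nabla X^T,\qquad \bE:=\nabla X^T\nabla\bv=\nabla\bw+\ba\otimes\nabla s.
\end{equation}
If $\bnu\in W^{1,1}(\G)$, then $\bB=\bP\bB\bP$ and $\nabla X^T\bB\,\nabla X=\mp\nabla^2h/\rho$. Hence $\bB$ is symmetric and has the rank of $\nabla^2h$.

Suppose now that $\G\in\cM^{k,p}$. By Lemma \ref{lem:charts}, $\bv\in\bW^{k,p}_t(\G)$ if and only if $\bw\in W^{k,p}_\loc$ in each chart of a cover. The product rule and the symmetry of $\nabla\ba$ give
\begin{equation}\label{EG}
\bE=\bE_\bG(\bw),\qquad\text{where}\quad
\bE_\bG(\bw)_{ij}:=\sum_l\Big(G_{il}\partial_jw_l+\tfrac12(\partial_jG_{il}+\partial_lG_{ij}-\partial_iG_{jl})w_l\Big),
\end{equation}
because the coefficient of $w_l$ equals $a_i\partial_ja_l$. They also give
\begin{equation}\label{div}
\dG\bv=\bG^{-1}:\bE=\rho^{-1}\dv(\rho\bw).
\end{equation}
By a partition of unity we obtain
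\begin{equation}\label{ibp}
\int_\G\phi\dG\bv=-\int_\G\bv\cdot\nG\phi,\qquad\bv\in\bW^{1,p}_t(\G),\quad\phi\in W^{1,p^*}(\G).
\end{equation}
In particular, the second equation of \eqref{weakS} means $\dG\bu=g$. Differentiating $\bv\cdot\bnu=0$ yields
\begin{equation}\label{gauss}
\nM\bv=\nG\bv-\bnu\otimes\bB\bv.
\end{equation}
Finally, $\bP$ is a bounded projection on $W^{1,p}(\G)^{d+1}$. Therefore the fields $\bP\bz$ with $\bz$ Lipschitz are dense in $\bW^{1,p}_t(\G)$. Note that this dense set does not depend on $p$.

\section{The covariant gradient}\label{sec:grad}
This section contains the proof of Theorem \ref{thm:lip}.

\subsection{Injectivity}
As in \cite{HLL,BNSv}, we begin with the fact that curvature annihilates a parallel field. Those papers then use a point where $\bB$ has rank $d$. With $\bB$ only in $L^2$, we show instead that curvature is transported along straight lines, and so vanishes by compactness. The last step excludes a flat closed hypersurface. It is related to the rigidity of $W^{2,2}$ isometric immersions \cite{Pak,LP}, but has a short direct proof.

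\begin{proof}[Proof of Theorem \ref{thm:lip}(a)]
For every $\bv\in\bW^{1,p}_t(\G)$ we have $(\nM\bv)^T\bv=(\nG\bv)^T\bv$. This gives Kato's inequality
\begin{equation}\label{kato}
\big|\nG|\bv|\big|\le|\nG\bv|\quad\text{a.e.}
\end{equation}
Thus $|\bv|$ is constant if $\nG\bv=0$. Suppose, for contradiction, that $\nG\bv=0$ and $|\bv|=1$.

\step{Step 1: The curvature identity.}
Both $\bv$ and $\bnu$ are bounded and in $W^{1,1}(\G)$, so \eqref{gauss} is valid. Hence $\nM\bv=-\bnu\otimes\bB\bv$ and $\bv\in\bH^1_t(\G)$. In a chart, \eqref{cov} gives $\dd w_i=-a_i\,\dd s$. For $\phi,\psi\in H^1_\loc$, the formula $\dd(\phi\,\dd\psi)=\dd\phi\wedge\dd\psi$ holds in distributions, by approximation. Therefore $\dd a_i\wedge\dd s=0$. Each $\dd v_l$ is a multiple of $\dd s$, and $\bnu$ is a smooth function of $\ba$. Consequently
\begin{equation}\label{wedge}
\dd v_l\wedge\dd\nu_i=0\quad\text{a.e.},\qquad 1\le i,l\le d+1.
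\end{equation}
Since $\nM v_l=-\nu_l\bB\bv$ and $\nM\nu_i=\bB\be_i$, this says that $\bB\bv\wedge\bB\be_i=0$ for all $i$. Thus, at almost every point,
\begin{equation}\label{dichotomy}
\bB\bv=0\qquad\text{or}\qquad\rank\bB\le1.
\end{equation}

\step{Step 2: $\rank\bB\le1$ a.e.}
Fix $i,j$. Identifying vectors and covectors, put
\[
\Xi:=\bnu\wedge\bB\be_i\wedge\bB\be_j\in L^1(\G;\Lambda^3\R^{d+1}).
\]
In the first case of \eqref{dichotomy}, $\bv$ is orthogonal to all three factors. In the second case $\Xi=0$. So the interior product $\iota_\bv\Xi$ vanishes a.e.

For a polynomial $F=F(\bxi)$ on $\R^{d+1}$, let $\mu_F$ be the product of $F(\bv)\Xi$ with the surface measure of $\G$. This is a $3$-form on $\R^{d+1}$ whose coefficients are finite measures. We claim that $\dd\mu_F=0$ in $\R^{d+1}$. For $d=2$ this is trivial. For $d\ge3$ it means that
\[
\int_\G F(\bv)\,\dd\nu_i\wedge\dd\nu_j\wedge\dd\omega=0
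\]
for every smooth $(d-3)$-form $\omega$ on $\R^{d+1}$. By a partition of unity, we may assume that the support of $\omega$ meets $\G$ within one chart. There $F(\bv)\,\dd\nu_i$ is closed by \eqref{wedge}, so it equals $\dd\psi$ with $\psi\in H^1_\loc$. Up to sign, the integral is $\int_U\dd\psi\wedge\dd\nu_j\wedge X^*\dd\omega$. The form $X^*\dd\omega$ is bounded, closed and compactly supported. The integral therefore vanishes when $\psi$ and $\nu_j$ are replaced by smooth functions. Approximation in $H^1$ proves the claim.

A closed form $\mu$ satisfies $\partial_l\mu=\dd(\iota_{\be_l}\mu)$, by Cartan's formula. Applying this to the polynomials $\xi_lF$, we get
\[
\sum_l\partial_l\mu_{\xi_lF}=\dd\Big(\sum_l\iota_{\be_l}\mu_{\xi_lF}\Big)=0,
\]
because the form in parentheses has density $F(\bv)\iota_\bv\Xi=0$. In other words,
\begin{equation}\label{transport}
\int_\G\Xi(x)\;\bv(x)\cdot(\nabla_x\Psi)(x,\bv(x))=0
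\end{equation}
whenever $\Psi(x,\bxi)=\phi(x)F(\bxi)$ with $\phi$ smooth. Polynomials are dense in $C^1$ on compact sets, so \eqref{transport} holds for all $\Psi\in C^1(\R^{d+1}\times\R^{d+1})$. Given $\varphi\in C_c^\infty(\R^{d+1})$, choose
\[
\Psi(x,\bxi):=-\int_0^L\varphi(x+t\bxi)\,\dd t,\qquad\text{so that}\quad \bxi\cdot\nabla_x\Psi=\varphi(x)-\varphi(x+L\bxi).
\]
For large $L$, the last term vanishes for all $x\in\G$ and $|\bxi|=1$. Hence $\int_\G\varphi\,\Xi=0$ for all $\varphi$, and $\Xi=0$. Since $i,j$ are arbitrary and the range of $\bB$ is orthogonal to $\bnu$, we obtain $\rank\bB\le1$ a.e.

\step{Step 3: Contradiction.}
Fix $\bc\in\R^{d+1}$ and a point of $\G$ farthest from $\bc$. Take a chart in which this point is $X(0)=0$. Since $|X-\bc|\le|\bc|$, the function $\psi:=2\bc\cdot X$ satisfies
\[
\psi(0)=0,\qquad\psi(y)\ge|X(y)|^2\ge|y|^2.
\]
It is Lipschitz and in $H^2_\loc$, and $\nabla^2\psi=2c_{d+1}\nabla^2h$ has rank at most one. Let $D\subset\R^2$ be a small disc of radius $R$ centered at $0$. By Fubini's theorem there are arbitrarily small $y''\in\R^{d-2}$ for which $\phi:=\psi(\cdot,y'')\in H^2(D)$ and $\det\nabla^2\phi=0$ a.e. (if $d=2$, take $\phi=\psi$). For small $y''$ we have $\phi(0)<R^2\le\min_{\partial D}\phi$. This contradicts Aleksandrov's estimate
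\[
\min_{\partial D}\phi-\min_{\overline D}\phi\le CR\Big(\int_D|\det\nabla^2\phi|\Big)^{1/2}.
\]
The estimate is \cite[Lemma 9.2]{GT} for $\phi\in C^2(\overline D)$. It extends to $H^2(D)\subset C(\overline D)$ by density.
\end{proof}

\subsection{Poincar\'e inequality and \texorpdfstring{$L^2$}{L2}-based well-posedness}
\begin{proof}[Proof of Theorem \ref{thm:lip}(b) and (c)]
Combine \eqref{gauss}, inequality \eqref{trace} with $\phi=|\bv|$, and \eqref{kato}. This gives
\begin{equation}\label{garding}
\|\bv\|_{1,p;\G}\le C\big(\|\nG\bv\|_{0,p;\G}+\|\bv\|_{0,p;\G}\big).
\end{equation}
The embedding $W^{1,p}(\G)\subset L^p(\G)$ is compact, and $\nG$ is injective by (a). The Peetre--Tartar lemma \cite[Lemma A.38]{EG} therefore removes the last term, which proves (b).

For (c), the form $\int_\G\nG\bu:\nG\bv$ is coercive on $\bH^1_t(\G)$ by (b). By the Lax--Milgram and Babu\v{s}ka--Brezzi theorems \cite{EG}, it remains to show that $\dG:\bH^1_t(\G)\to L^2_\#(\G)$ is onto. Cover $\G$ by finitely many sets $X(Q)$, where $Q$ is a ball compactly contained in the domain of a chart. Since $\G$ is connected, every element of $L^2_\#(\G)$ is a finite sum of functions $g$ of mean zero, each vanishing outside one such set. For such $g$, Bogovski\u{\i}'s theorem \cite[Theorem III.3.1]{Gal} provides $\bz\in H^1_0(Q)^d$ with $\dv\bz=\rho g$. The field $\bv:=\rho^{-1}\nabla X\,\bz$, extended by zero, lies in $\bH^1_t(\G)$ by Lemmas \ref{lem:mult} and \ref{lem:charts}. It satisfies $\dG\bv=g$ by \eqref{div}.
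\end{proof}

\section{Bochner--Laplace and tangent Stokes equations}\label{sec:stokes}
We write the proofs for \eqref{S}. For \eqref{VL}, delete the pressure and the divergence equation throughout.

After a change of sign in its second equation, \eqref{weakS} is given by a symmetric bilinear form on reflexive spaces. The operator for the exponent $p^*$ is thus the transpose of that for $p$. Hence, on any Lipschitz $\G$,
\begin{equation}\label{duality}
\text{\eqref{S} is $(1,p)$-regular}\iff\text{\eqref{S} is $(1,p^*)$-regular}.
\end{equation}

\subsection{Well-posedness and higher \texorpdfstring{$L^p$}{Lp}-based Sobolev regularity}\label{sec:suff}
In this subsection $\G$ is of class $C^1$ and satisfies (i). Call a pair $(j,q)$ \emph{admissible} if either $j=1$ and $\pmin\le q\le\pmax$, or $2\le j\le k$ and $q=p$. By \eqref{interpq} and Lemma \ref{lem:charts}, $\G\in\cM^{j,q}$ for every admissible pair.

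\begin{proposition}[gain of regularity]\label{prop:gain}
Let $(j_0,q_0)$ and $(j_1,q_1)$ be admissible, and suppose that either
\[
j_0=j_1=1\ \text{ and }\ 0\le\tfrac1{q_0}-\tfrac1{q_1}\le\tfrac1d,\qquad\text{or}\qquad q_0=q_1=p\ \text{ and }\ j_1=j_0+1.
\]
Let $(\bu,\pi)\in\bW^{j_0,q_0}_t(\G)\times W^{j_0-1,q_0}_\#(\G)$ solve \eqref{weakS} with exponent $q_0$. Assume $g\in W^{j_1-1,q_1}_\#(\G)$. Assume $\bff\in(\bW^{1,q_1^*}_t(\G))'$ in the first case, and $\bff\in\bW^{j_1-2,p}_t(\G)$ in the second. Then $(\bu,\pi)\in\bW^{j_1,q_1}_t(\G)\times W^{j_1-1,q_1}_\#(\G)$.
\end{proposition}

\begin{proof}
Fix $x_0\in\G$ and a tangent chart at $x_0$. It suffices to prove the regularity near $x_0$. On $\R^d$ put
\[
\cX^{j,q}:=(W^{j,q})^d\times W^{j-1,q},\qquad\cY^{j,q}:=(W^{j-2,q})^d\times W^{j-1,q}.
\]
In both cases of the statement, the Sobolev embedding gives
\begin{equation}\label{embed}
W^{j_0+l,q_0}(\R^d)\subset W^{j_1+l-1,q_1}(\R^d),\qquad l\in\mathbb Z.
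\end{equation}

\step{Step 1: The flat operator.}
Let $J:=(1-\Delta)^{-1}$ and
\[
\cL_0(\bw,\pi):=\big((1-\Delta)\bw+\nabla\pi,\ \dv\bw+J\pi\big),\qquad\cK(\bw,\pi):=(\bw,J\pi).
\]
The equation $\cL_0(\bw,\pi)=(\bz,\gamma)$ is equivalent to $\pi=\gamma-J\dv\bz$ and $\bw=J(\bz-\nabla\pi)$. So $\cL_0:\cX^{j,q}\to\cY^{j,q}$ is an isomorphism for all $(j,q)$.

\step{Step 2: The rescaled operator.}
Let $\ba_r$ be as in Lemma \ref{lem:dil}. In the rest of the proof, $\bG:=\bI+\ba_r\otimes\ba_r$ and $\rho:=(1+|\ba_r|^2)^{1/2}$ are defined on all of $\R^d$. For $V=(\bw,\pi)$ put
\[
\bT(V):=\rho\big(\bG^{-1}\bE_\bG(\bw)\bG^{-1}-\pi\bG^{-1}\big),\qquad
\cL V:=\big(\bE_\bG^*\bT(V),\ \bG^{-1}:\bE_\bG(\bw)\big),
\]
where $\bE_\bG^*$ is the formal adjoint of \eqref{EG} with respect to Lebesgue measure.

Let $(j,q)$ be admissible and $r\to0$. By Lemma \ref{lem:dil}(b), $\bG\to\bI$ in the Banach algebra $M^{j,q}$. Expanding in power series, we also get $\bG^{-1}\to\bI$ and $\rho\to1$ there. By \eqref{interp} and Lemma \ref{lem:mult}(a), we have the convergences in operator norm
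\begin{equation}\label{small}
\bE_\bG\to\nabla\quad\text{from $W^{j,q}$ to $W^{j-1,q}$},\qquad
\bE_\bG^*\to-\dv\quad\text{from $W^{j-1,q}$ to $W^{j-2,q}$}.
\end{equation}
For $j=1$, the second statement is the dual of the first one for the admissible pair $(1,q^*)$. It follows that $\cL+\cK\to\cL_0$ in the norm of operators from $\cX^{j,q}$ to $\cY^{j,q}$.

Fix $r$ so small that $\cL+\cK$ is inverted by the Neumann series around $\cL_0$ for both pairs $(j_0,q_0)$ and $(j_1,q_1)$. The two series agree term by term on $\cY^{j_0,q_0}\cap\cY^{j_1,q_1}$. Therefore
\begin{equation}\label{twoscales}
V\in\cX^{j_0,q_0}\ \text{ and }\ (\cL+\cK)V\in\cY^{j_1,q_1}\quad\Longrightarrow\quad V\in\cX^{j_1,q_1}.
\end{equation}

\step{Step 3: Localization.}
Replace $\G$ by $r^{-1}\G$, and rescale the solution and the data accordingly. This preserves the equations and all function spaces. The slope of the new chart on $Q_2$ is $\ba_r$. Write $\bu=\nabla X\,\bw$ and $V=(\bw,\pi)$. By \eqref{cov}--\eqref{div},
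\[
\cL V=(\widetilde\bff,g)\quad\text{in }Q_2,\qquad\text{where }\langle\widetilde\bff,\bz\rangle:=\langle\bff,\nabla X\,\bz\rangle.
\]
Let $\eta\in C_c^\infty(Q_2)$. The assumptions on the data and Lemma \ref{lem:charts} give $\eta\cL V\in\cY^{j_1,q_1}$. From $\bE_\bG(\eta\bw)=\eta\bE_\bG(\bw)+\bG\bw\otimes\nabla\eta$ we compute
\[
\cL(\eta V)-\eta\cL V=\Big(\bE_\bG^*(\rho\,\bw\otimes\bG^{-1}\nabla\eta)-\bG\,\bT(V)\nabla\eta,\ \ \bw\cdot\nabla\eta\Big).
\]
By \eqref{embed}, we have locally $\bw\in W^{j_1-1,q_1}$ and $\bG\,\bT(V)\in W^{j_0-1,q_0}\subset W^{j_1-2,q_1}$. In view of \eqref{small}, the right-hand side belongs to $\cY^{j_1,q_1}$. So does $\cK(\eta V)$, again by \eqref{embed}. Now \eqref{twoscales} gives $\eta V\in\cX^{j_1,q_1}$, and Lemma \ref{lem:charts} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}: \textup{(i)} implies \textup{(ii)} and \textup{(iii)}]
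Multiplying the constant function $1$ shows that $\bnu\in W^{1,\pmax}(\G)$. Consider data for the exponent $\pmax$. Since $\G\in\cM^{1,2}$, Theorem \ref{thm:lip}(c) provides a unique solution in $\bH^1_t(\G)\times L^2_\#(\G)$. Finitely many applications of the first case of Proposition \ref{prop:gain} place it in $\bW^{1,\pmax}_t(\G)\times L^{\pmax}_\#(\G)$. After each application, the equation extends to the larger test space by density. Conversely, every solution for the exponent $\pmax$ is one for the exponent $2$, which gives uniqueness. Thus \eqref{S} is $(1,\pmax)$-regular, and it is $(1,\pmin)$-regular by \eqref{duality}. Repeated use of the second case of Proposition \ref{prop:gain} gives part (2) of Definition \ref{def:regular}.
\end{proof}

\subsection{Necessity of the multiplier condition}
\begin{proof}[Proof of Theorem \ref{thm:main}: each of \textup{(ii)} and \textup{(iii)} implies \textup{(i)}]
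By \eqref{duality}, the problem is well-posed for both $p$ and $p^*$. The two solution operators are consistent, since a solution for $\pmax$ is also a solution for $\pmin$. Fix $x_0\in\G$ and a tangent chart at $x_0$. By assumption, $\ba$ is continuous and belongs to $W^{1,\pmin}_\loc$.

\step{Step 1: A fixed point equation.}
Choose $\zeta\in C_c^\infty(U)$ with $\zeta=1$ on some $Q_{r_0}$. Given a $d\times d$ matrix field $\bA\in L^{\pmin}_\loc(\R^d)$, let
\[
\widehat\bA:=\zeta\,\nabla X\,\bG^{-1}\bA\,\bG^{-1}\nabla X^T,
\]
extended by zero to $\G$. Let $(\bu,\pi)$ solve \eqref{weakS} with the data
\begin{equation}\label{data}
\langle\bff,\bv\rangle:=\int_\G\widehat\bA:\nG\bv,\qquad g:=\tr\widehat\bA-\frac1{|\G|}\int_\G\tr\widehat\bA,
\end{equation}
and put $\cT\bA:=\nabla(\zeta u_{d+1})$. The linear operator $\cT$, from matrix fields to vector fields, is bounded on $L^p(\R^d)$ and on $L^{p^*}(\R^d)$.

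Let $\bw\in C_c^\infty(Q_{r_0})^d$ and $s:=\ba\cdot\bw$. Then $\bv:=(\bw,s)$ belongs to $\bW^{1,\pmin}_t(\G)$. For $\bA:=\nabla\bw+\ba\otimes\nabla s$ we have $\widehat\bA=\nG\bv$, by \eqref{cov}. By uniqueness, the solution with data \eqref{data} is $(\bv,0)$. Hence $\nabla s=\cT(\nabla\bw+\ba\otimes\nabla s)$. After dilation, this reads as follows: for $3r<r_0$ and $\bw\in C_c^\infty(Q_2)^d$, the field $\bxi:=\nabla(\ba_r\cdot\bw)\in L^{\pmin}(\R^d)$ satisfies
\begin{equation}\label{fixed}
\bxi=\cT_r\nabla\bw+\cT_r(\ba_r\otimes\bxi).
\end{equation}

\step{Step 2: Gain of one derivative.}
Let $\sigma\ge0$ and $q\in\{p,p^*\}$. We claim:
\begin{equation}\label{claim}
\text{if $\cT$ is bounded on $H^{\sigma,q}$ and $\ba_r\to0$ in $M^{\sigma,q}$, then $\ba\in M^{\sigma+1,q}_\loc$ near $0$.}
\end{equation}
Indeed, by Lemma \ref{lem:dil}(a) we can fix $r$ such that $\bxi\mapsto\cT_r(\ba_r\otimes\bxi)$ has norm at most $1/2$ on both $L^{\pmin}$ and $H^{\sigma,q}$. The only solution of \eqref{fixed} in $L^{\pmin}$ is given by a Neumann series, and this series converges in $H^{\sigma,q}$ as well. Therefore
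\[
\|\nabla(\ba_r\cdot\bw)\|_{\sigma,q}\le C\|\nabla\bw\|_{\sigma,q},\qquad\forall\,\bw\in C_c^\infty(Q_2)^d.
\]
By \eqref{bessel} and density, $\ba_r\in M^{\sigma+1,q}_\loc(Q_2)$. This proves \eqref{claim}.

Since $\|\ba_r\|_\infty\to0$, we may apply \eqref{claim} with $\sigma=0$ and both values of $q$. As $x_0$ is arbitrary, Lemma \ref{lem:charts} gives $\G\in\cM^{1,p}\cap\cM^{1,p^*}$.

\step{Step 3: Induction.}
Let $2\le j\le k$ and assume $\G\in\cM^{j-1,p}$. If $\bA\in W^{j-1,p}(\R^d)$, then $\widehat\bA=\bP\widehat\bA\bP$ belongs to $W^{j-1,p}(\G)$. Applying \eqref{ibp} to its rows, we see that the data \eqref{data} satisfy
\[
\bff=-\bP\dG\widehat\bA\in\bW^{j-2,p}_t(\G),\qquad g\in W^{j-1,p}_\#(\G).
\]
So $\bu\in\bW^{j,p}_t(\G)$ by hypothesis, and $\cT\bA\in W^{j-1,p}(\R^d)$ by Lemma \ref{lem:charts}(a). By the closed graph theorem and interpolation, $\cT$ is bounded on $H^{\sigma,p}$ for $0\le\sigma\le j-1$.

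We do not yet know that $\ba_r\to0$ in $M^{j-1,p}$, so we advance in two half steps. Lemma \ref{lem:dil}(b) gives $\ba_r\to0$ in $M^{j-3/2,p}$. By \eqref{claim}, $\ba\in M^{j-1/2,p}_\loc$ near $0$. Lemma \ref{lem:dil}(b) now gives $\ba_r\to0$ in $M^{j-1,p}$, and \eqref{claim} yields $\ba\in M^{j,p}_\loc$ near $0$. Thus $\G\in\cM^{j,p}$, which closes the induction.
\end{proof}

\subsection{Sobolev classes and counterexamples}
\begin{proof}[Proof of Corollary \ref{cor:sobolev}]
We use Lemma \ref{lem:charts}(b) throughout. Part (a) follows from the inclusion $W^{k,\infty}_\loc\subset M^{j,q}_\loc$, valid for all $j\le k$ and all $q$.

For (b), note that $\ba\in M^{1,t}_\loc$ if and only if $h\in W^{2,t}_\loc$ and, locally,
\begin{equation}\label{localtrace}
\|\phi\nabla^2h\|_{0,t}\le C\|\phi\|_{1,t}.
\end{equation}
By the inequalities of H\"older and Sobolev, \eqref{localtrace} holds in each of three cases: $t>d$ and $\nabla^2h\in L^t_\loc$; $t=d$ and $\nabla^2h\in L^q_\loc$ for some $q>d$; $t<d$ and $\nabla^2h\in L^d_\loc$. Taking $t=\pmin$ and $t=\pmax$ gives the case $\pmax>d$ and all the sufficiency statements.

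For the remaining statements, we give functions $h\in C^1\cap W^{2,q}_\loc$, smooth away from $0$ and with $q\ge\pmax$, that violate \eqref{localtrace} for $t=\pmax$ near $0$. Complete the graph of $h$ to a closed hypersurface that is smooth elsewhere. On it, neither problem is well-posed, by Theorem \ref{thm:main}.

If $\pmax\le q<d$, take $h(y)=|y|^{1+3\varepsilon}\sin(|y|^{-2\varepsilon})$ with $\varepsilon>0$ and $(1+\varepsilon)q<d$. Then $|\nabla h|\le C|y|^\varepsilon$ and $|\nabla^2h|\le C|y|^{-1-\varepsilon}$ near $0$. Moreover, $\|\nabla^2h\|_{L^t(Q_r)}\ge cr^{d/t-1-\varepsilon}$ for small $r$. Since $\|\chi(\cdot/r)\|_{1,t}\le Cr^{d/t-1}$, inequality \eqref{localtrace} fails.

If $\pmax=q=d$, take $h(y)=\sum_{n\ge1}2^{-n}r_n\chi((y-y_n)/r_n)$, with $r_n=\exp(-8^n)$ and $y_n=2^{-n}\be_1$. Let $\phi_n$ be the logarithmic cutoff that equals $1$ for $|y-y_n|\le3r_n$ and $0$ for $|y-y_n|\ge\sqrt{r_n}$. Then $\|\phi_n\|_{1,d}^d\le C8^{-n(d-1)}$, whereas $\|\phi_n\nabla^2h\|_{0,d}^d\ge c2^{-nd}$. Again \eqref{localtrace} fails.

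For (c), the space $W^{k,p}(\R^d)$ is an algebra when $kp>d$. Hence $M^{k,p}_\loc=W^{k,p}_\loc$. Since $k\ge2$, this space is contained in $W^{1,q}_\loc$ for some $q>d$. If $p\ge2$, then $p^*\le d$, so \eqref{localtrace} holds for $t=p^*$.
\end{proof}

The next two examples show that the standing hypotheses of Theorem \ref{thm:main} are needed.

\begin{example}[the condition on $\bnu$]\label{ex:wall}
Let $\G\subset\R^3$ be a torus of revolution with metric $\dd t^2+R(t)^2\dd\theta^2$. Let its profile curve, of length $L$, be $C^1$, smooth for $t\ne0$, and have curvature $|t|^{-1/2}$ near $t=0$. Then $\bnu\in W^{1,q}(\G)$ exactly when $q<2$. So (i) fails for $(k,p)=(1,2)$. Nevertheless, both problems are $(1,2)$-regular.

To see this, let $v_1,v_2$ be the components of $\bv$ in the frame $\partial_t$, $R^{-1}\partial_\theta$. The frame is continuous and its covariant derivatives are bounded. Apply \eqref{gauss} away from the circle $\{t=0\}$. It shows that $\bv\in\bH^1_t(\G)$ if and only if $v_1,v_2\in H^1(\G)$ and $|t|^{-1/2}v_1\in L^2$. By Hardy's inequality, the last condition is equivalent to $v_1$ having zero trace on the circle, and \eqref{garding} holds with $p=2$. A parallel field has constant length and vanishes at smooth points of nonzero Gauss curvature, so it is zero. The Poincar\'e inequality follows. Finally, $R\dG\bv=\partial_t(Rv_1)+\partial_\theta v_2$, so $\dG$ is onto by Bogovski\u{\i}'s theorem on $(0,L)\times(0,2\pi)$.

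Here the space $\bH^1_t(\G)$ turns the circle into an impermeable wall. The condition $\bnu\in W^{1,\pmin}(\G)$ excludes such hidden boundary conditions.
\end{example}

\begin{example}[conical points]\label{ex:cone}
Let $\widetilde\G\subset\R^3$ be a smooth sphere of revolution that is planar near its two poles, with metric $\dd t^2+R(t)^2\dd\theta^2$. Let $\G$ be the surface of revolution with profile $(R/2,Z)$, where $Z'=(1-(R')^2/4)^{1/2}$. It is Lipschitz and has two conical tips. Near a tip $|\bB|\simeq1/\varrho$, where $\varrho$ is the distance to the tip. So $\bnu\in W^{1,q}(\G)$ exactly when $q<2$, and (i) fails for every $p$.

Away from the poles, $(t,\theta)\mapsto(t,2\theta)$ is a locally isometric double cover $\widetilde\G\to\G$. It identifies tangential fields on $\G$ with tangential fields on $\widetilde\G$ that are invariant under the half turn. Near a pole, the Cartesian components of such a field are odd, so they have mean zero on circles. The Poincar\'e inequality on circles gives $\|\bv/\varrho\|_{L^q}\le C\|\nabla\bv\|_{L^q}$ there. By \eqref{gauss}, $\bW^{1,q}_t(\G)$ is therefore isomorphic to the invariant subspace of $\bW^{1,q}_t(\widetilde\G)$, for every $1<q<\infty$.

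Both problems are well-posed on $\widetilde\G$ and commute with the half turn. Hence they are $(1,p)$-regular on $\G$ for all $p$. Thus (ii) and (iii) hold for $k=1$ and every $p\ne2$.
\end{example}

\subsection{Covariant regularity}
We use the scalar theory of \cite[Theorems 1.1 and 1.2]{BNSs}. It states that, for $1<q<\infty$, the operator $\Delta_\G:=\dG\nG$ is an isomorphism
\begin{equation}\label{scalar}
W^{1,q}_\#(\G)\to(W^{1,q^*}_\#(\G))'\ \text{ if $\G$ is $C^1$},\qquad
W^{l+2,q}_\#(\G)\to W^{l,q}_\#(\G)\ \text{ if $\G$ is $C^{l+1,1}$, $l\ge0$}.
\end{equation}
Step 1 below is the decoupling of the pressure used in \cite{ORZ,BNSv}.

\begin{proof}[Proof of Theorem \ref{thm:cov}]
By Theorem \ref{thm:main} with $k=m+1$, the solution exists and $\bu\in\bW^{m+1,p}_t(\G)$. In charts, $\bB\in W^{m,\infty}_\loc$.

\step{Step 1: The pressure.}
Let $\bR:=\tr(\bB)\bB-\bB^2$ be the Ricci tensor. For $\bv\in\bW^{1,p^*}_t(\G)$ we have
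\[
\int_\G\nG\bu:(\nG\bv)^T=\int_\G\dG\bu\,\dG\bv-\int_\G\bR\bu\cdot\bv.
\]
Indeed, by a partition of unity and density, we may assume that $\bv$ is supported in a chart and that the first $d$ components of both fields are smooth there. For smooth $h$ the formula is the integrated Ricci identity. The integrands involve no derivatives of $h$ beyond the second. So the formula follows for $h\in C^{1,1}$ by mollification and dominated convergence.

Test \eqref{weakS} with $\bv=\nG\phi$, where $\phi\in W^{2,p^*}_\#(\G)$. The matrix $\nG\bv$ is symmetric, because $E_{ij}=\partial_i\partial_j\phi-\partial_i\partial_jX\cdot\bv$ in \eqref{cov}. We obtain
\[
-\int_\G(\pi-g)\Delta_\G\phi=\int_\G(\bff+\bR\bu)\cdot\nG\phi.
\]
Let $\widetilde\pi\in W^{1,p}_\#(\G)$ be the weak solution of $\Delta_\G\widetilde\pi=\dG(\bff+\bR\bu)$. It satisfies the same identity, and $\Delta_\G\phi$ ranges over $L^{p^*}_\#(\G)$. Hence $\pi-g=\widetilde\pi$. Since $\bff+\bR\bu\in\bW^{m,p}_t(\G)$, \eqref{scalar} gives $\pi\in W^{m+1,p}(\G)$. Consequently $\bu$ solves \eqref{weakVL} with the datum $\widetilde\bff:=\bff-\nG\pi\in\bW^{m,p}_t(\G)$.

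\step{Step 2: A div--curl system for the rows of $\nG\bu$.}
Fix $i$ and let $\bz$ be the $i$-th row of $\nG\bu$. By \eqref{gauss}, $\bz=\nG u_i+\nu_i\bB\bu$. Test with $\bv=\phi\bP\be_i$, for which $\nG\bv=\bP\be_i\otimes\nG\phi-\phi\nu_i\bB$. This gives, in the weak sense,
\[
-\dG\bz=\widetilde f_i+\nu_i\,\nG\bu:\bB\in W^{m,p}(\G).
\]
In a chart, consider the $1$-form $\beta:=\bz\cdot\dd X=\dd u_i+\sum_l\nu_iu_l\,\dd\nu_l$, which we also regard as a vector field. Then
\[
\beta,\qquad\dv(\rho\bG^{-1}\beta),\qquad\dd\beta=\sum_l\dd(\nu_iu_l)\wedge\dd\nu_l
\]
all belong to $W^{m,p}_\loc$. The point is that $\dd\beta$ contains no derivative of $\bB$.

Let $\eta\in C_c^\infty(U)$. Let $N$ be convolution with the fundamental solution of $-\Delta$, and let $\dd^*$ be the Euclidean codifferential. Then
\[
\eta\beta=\dd\psi+\gamma,\qquad\psi:=\dd^*N(\eta\beta),\qquad\gamma:=\dd^*N\dd(\eta\beta).
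\]
By the Calder\'on--Zygmund inequality, $\psi,\gamma\in W^{m+1,p}_\loc$. Since $\rho\bG^{-1}\in W^{m+1,\infty}_\loc$, it follows that $\dv(\rho\bG^{-1}\nabla\psi)\in W^{m,p}_\loc$. Thus $\Delta_\G(\eta'\psi)\in W^{m,p}(\G)$ for every $\eta'\in C_c^\infty(U)$, and $\psi\in W^{m+2,p}_\loc(U)$ by \eqref{scalar}. Therefore $\beta$ and $\bz=\nabla X\,\bG^{-1}\beta$ belong to $W^{m+1,p}_\loc$.

The strong form of the equations now follows from \eqref{ibp}, and the estimate from the closed graph theorem.
\end{proof}

\section{Tangent Navier--Stokes equations}\label{sec:ns}
The linear theory lets us extend \cite[Theorem 1.3]{BNSv}, which assumes that $\G$ is of class $C^2$.

\begin{thm}[existence for the incompressible equations]
Let $2\le d\le4$, $p\ge2$ and $\G\in\cM^{1,p}\cap\cM^{1,p^*}$. If $p>2$, assume that $\G$ is of class $C^1$. For every $\bff\in(\bW^{1,p^*}_t(\G))'$ there is $(\bu,\pi)\in\bW^{1,p}_t(\G)\times L^p_\#(\G)$ with $\dG\bu=0$ and
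\[
\int_\G\nG\bu:\nG\bv+\int_\G(\nG\bu)\bu\cdot\bv-\int_\G\pi\dG\bv=\langle\bff,\bv\rangle,\qquad\forall\,\bv\in\bW^{1,p^*}_t(\G).
\]
\end{thm}

\begin{proof}
For a matrix field $\bA$, put $\langle\ell(\bA),\bv\rangle:=\int_\G\bA:\nG\bv$.

\step{Step 1: Case $p=2$.}
Let $\bu,\bv,\bz\in\bH^1_t(\G)$ with $\dG\bz=0$. By \eqref{ibp}, density and the embedding $H^1(\G)\subset L^4(\G)$,
\[
\int_\G(\nG\bu)\bz\cdot\bv=-\langle\ell(\bu\otimes\bz),\bv\rangle,
\]
and this vanishes for $\bu=\bv$. Take an orthonormal basis of the divergence-free subspace of $\bH^1_t(\G)$. As in \cite[Chapter II, \S1]{Tem}, Brouwer's theorem and Theorem \ref{thm:lip}(b) give Galerkin solutions $\bu_n$ that are bounded in $\bH^1_t(\G)$. A subsequence converges to some $\bu$, weakly in $H^1$ and strongly in $L^2$. Then $\bu_n\otimes\bu_n\rightharpoonup\bu\otimes\bu$ in $L^2$, so the equation holds for divergence-free $\bv$. The pressure exists because $\dG$ is onto.

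\step{Step 2: Case $p>2$.}
The pair from Step 1 solves \eqref{weakS} with data $(\bff+\ell(\bu\otimes\bu),0)$. By Theorem \ref{thm:main} and \eqref{interpq}, \eqref{S} is $(1,q)$-regular for $2\le q\le p$. Hence, for such $q$,
\begin{equation}\label{boot}
\bu\in L^{2q}(\G)\quad\Longrightarrow\quad(\bu,\pi)\in\bW^{1,q}_t(\G)\times L^q_\#(\G).
\end{equation}
If $d=2$, we may take $q=p$ at once. If $d=3$, we take $q=\min\{p,3\}$ and then $q=p$.

Let $d=4$ and $q_0:=\min\{p,3\}$. Write $\bu=\bu_1+\bu_2$, with $\bu_1$ bounded and $\bu_2$ small in $L^4$. Consider the map that sends $\bz$ to the Stokes velocity for the data $(\bff+\ell(\bu\otimes\bu_1)+\ell(\bz\otimes\bu_2),0)$. We have $\|\bz\otimes\bu_2\|_{0,t;\G}\le C\|\bz\|_{1,t;\G}\|\bu_2\|_{0,4;\G}$ for $t\in\{2,q_0\}$. So the map is a contraction on both $\bH^1_t(\G)$ and $\bW^{1,q_0}_t(\G)$. Its fixed point in the first space is $\bu$, whence $\bu\in\bW^{1,q_0}_t(\G)$. By the Sobolev embedding, we can now use \eqref{boot} with $q=\min\{p,6\}$ and then with $q=p$.

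Finally, $\bu\in L^d(\G)$ and $p^*<d$. So the convective term is continuous in $\bv\in\bW^{1,p^*}_t(\G)$, and the equation extends to this space by density.
\end{proof}

\section{Connection to the surface diffusion operator}\label{sec:other}
Let $D_\G\bv:=\sym\nG\bv$, and let $\cN:=\{\bv\in\bH^1_t(\G):D_\G\bv=0\}$ be the space of Killing fields. The Stokes problem for the surface diffusion operator $2\bP\dG D_\G$ is \eqref{weakS} with $2\int_\G D_\G\bu:D_\G\bv$ as its first term. Its well-posedness for $p=2$ and $\G$ of class $C^2$ is known \cite{JOR,NS}.

\begin{thm}[Korn inequality and surface diffusion]
Let $\G$ be of class $C^1$ and $\G\in\cM^{k,p}\cap\cM^{1,p^*}$. Then
\begin{equation}\label{korn}
\|\bv\|_{1,q;\G}\le C\big(\|D_\G\bv\|_{0,q;\G}+\|\bv\|_{0,q;\G}\big),\qquad\bv\in\bW^{1,q}_t(\G),\quad\pmin\le q\le\pmax.
\end{equation}
The space $\cN$ is finite-dimensional and contained in $\bW^{k,p}_t(\G)\cap\bW^{1,p^*}_t(\G)$. The Stokes problem for the surface diffusion operator has both properties of Definition \ref{def:regular}, provided that $\bff$ vanishes on $\cN$ and $\bu$ is normalized by $\int_\G\bu\cdot\bv=0$ for all $\bv\in\cN$.
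\end{thm}

\begin{proof}
Work in the rescaled charts of Proposition \ref{prop:gain}. For $\bw$ supported in $Q_2$, the Euclidean Korn inequality and \eqref{small} give
\[
\|\nabla\bw\|_{0,q}\le C\|\sym\nabla\bw\|_{0,q}\le C\|\sym\bE_\bG(\bw)\|_{0,q}+o(1)\|\bw\|_{1,q}\qquad\text{as }r\to0.
\]
Absorb the last term, and use \eqref{cov} and a partition of unity. This proves \eqref{korn}. By compactness, $\cN$ is finite-dimensional and the new form is coercive on $\bH^1_t(\G)/\cN$. Since $\dG$ is onto and vanishes on $\cN$, the problem is well-posed for the exponent $2$.

Proposition \ref{prop:gain} remains true for the new problem. In its proof, replace $\bE_\bG(\bw)$ by $2\sym\bE_\bG(\bw)$ in the definition of $\bT$, and put $\cK(\bw,\pi):=(\bw,J(\pi-\dv\bw))$. Then $\cL+\cK$ converges to the isomorphism $(\bw,\pi)\mapsto\cL_0(\bw,\pi-\dv\bw)$. In Step 3, the matrix $\bw\otimes\bG^{-1}\nabla\eta$ is replaced by twice its symmetric part, and nothing else changes.

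For $\bv\in\cN$, the pair $(\bv,0)$ is a solution with zero data. So the proposition gives the stated regularity of $\cN$. The argument at the end of Section \ref{sec:suff}, including the duality \eqref{duality}, now applies on the quotient spaces $\bW^{1,q}_t(\G)/\cN$.
\end{proof}

\end{document}
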